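\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Closed 3-braids with unknotting number one]{Heegaard Floer homology and closed 3-braids with unknotting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\zz{\mathbb{Z}}
\newcommand\Sc{\text{Spin}^c}
\newcommand\spc{\mathfrak{s}}
\newcommand\spt{\mathfrak{t}}
\newcommand\so{\mathfrak{s}_0}
\newcommand\hf{\widehat{HF}}
\newcommand\x{\sigma_1}
\newcommand\y{\sigma_2}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine all knots of braid index at most three with unknotting number one. Each is unknotted by changing a crossing in a closed 3-braid diagram. This completes a classification begun by Greene, who treated the closures of alternating braids; the remaining knots form two explicit families and their mirrors. In addition, we show that a nontrivial quasi-alternating 3-braid knot has unknotting number one exactly when its branched double cover is a half-integer surgery on a knot in $S^3$. The proofs rest on surgery along the binding of a genus one open book.
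\end{abstract}

\maketitle

\section{Introduction}

The unknotting number $u(K)$ of a knot $K\subset S^3$ is the least number of crossing changes, made in any diagram, which turn $K$ into the unknot. When $K$ comes with a preferred diagram and $u(K)=1$, one may ask whether the crossing change can be found in that diagram. For closed 3-braids, the preferred diagrams are those of Murasugi. Let $\x$ and $\y$ be the standard generators of $B_3$, and let $h=(\x\y)^3$ be the full twist.

\begin{definition}
An \emph{alternating word} is a word, possibly empty, in the letters $\x$ and $\y^{-1}$. For such a word $R$, we let $R^*$ be the word obtained by reading $R$ backwards and exchanging the two letters. A \emph{normal form} is a braid $h^kw$, where $k\in\zz$ and $w$ is an alternating word in which both letters occur.
\end{definition}

A 3-braid whose closure is a knot is conjugate to a normal form or to a power of $\x\y$ \cite{mur}. The mirror of the closure of $h^kw$ is the closure of $h^{-k}w^*$, so it is enough to consider $k\geq0$.

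Ozsv\'ath and Szab\'o obstruct unknotting number one using the correction terms of the branched double cover $\Sigma(K)$ \cite{osunk}. In \cite{greene}, Greene combines their obstruction with Donaldson's theorem to settle the case $k=0$. He proves that if the closure of $w$ has unknotting number one then its alternating diagram contains an unknotting crossing, and he lists the words $w$ which occur. McCoy has since extended the first statement to all alternating knots \cite{mccoy}. Greene also shows that $u(K)=1$ forces $|k|\leq2$, and he proposes the problem of classifying \emph{all} 3-braid knots with unknotting number one \cite[Section 1.1]{greene}. In this paper, we solve that problem.

\begin{theorem}
\label{thm:main}
Suppose that the knot $K$ is the closure of a normal form $h^kw$.
\begin{enumerate}
\item If $|k|\geq2$ then $u(K)\neq1$.
\item If $k=1$ then $u(K)=1$ if and only if, up to cyclic permutation,
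$$w=\x\,\y^{-1}\cdot R\,\y^{-j}R^*\cdot\y^{-1}$$
for some alternating word $R$ and some $j\in\{1,3\}$. In this case, changing the initial letter $\x$ to $\x^{-1}$ unknots $K$.
\end{enumerate}
\end{theorem}

Together with Greene's theorem, this gives the following.

\begin{corollary}
\label{cor:diagram}
A nontrivial knot of braid index at most 3 has unknotting number one if and only if it can be unknotted by changing one crossing in a closed 3-braid diagram. If such a knot is the closure of a normal form $h^kw$ then the crossing can be chosen among the letters of $w$.
\end{corollary}

If $u(K)=1$ then $\Sigma(K)$ is obtained by half-integer surgery on a knot in $S^3$ \cite{mont}. McCoy proves the converse for nontrivial alternating knots \cite{mccoy}. We extend it to the quasi-alternating 3-braid knots, which were identified by Baldwin in \cite{bald}.

\begin{theorem}
\label{thm:surgery}
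Let $K$ be a nontrivial quasi-alternating knot of braid index at most 3. Then $u(K)=1$ if and only if $\Sigma(K)$ is obtained by half-integer surgery on a knot in $S^3$.
\end{theorem}

Some hypothesis is needed here: the branched double cover of the torus knot $T(3,11)$ is a half-integer surgery on a trefoil.

The method of \cite{greene,mccoy} requires a \emph{sharp} negative-definite filling of $\Sigma(K)$, that is, one whose intersection form computes every correction term. An alternating diagram supplies such fillings for both orientations of $\Sigma(K)$. When $k=\pm1$ the diagram supplies only one of the two. We replace the other using the central idea of \cite{bald}. The manifold $\Sigma(K)$ has a genus one open book, multiplication by $h^2$ is surgery on its binding, and knot Floer homology cannot tell this binding from the unknot except in a single $\Sc$ structure. By attaching a handle along the binding, we obtain a filling which fails to be sharp in exactly one $\Sc$ structure. This failure turns out to be useful. It leaves one gap in the set of subset sums which appears in Greene's argument, and the gap locates the unknotting crossing.

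\subsection*{Organization}
In Section \ref{sec:braids}, we recall the results of \cite{bald} that we need, and we identify the normal forms with $k=1$ which are unknotted by changing a letter $\x$. In Section \ref{sec:fill}, we construct negative-definite fillings of $\Sigma(K)$ and measure how far they are from being sharp. In Section \ref{sec:half}, we describe the intersection form of such a filling when $\Sigma(K)$ is a half-integer surgery. In Section \ref{sec:lattice}, we recover a crossing from this description. Finally, in Section \ref{sec:proofs}, we prove the results stated above and give some examples.

\section{3-braids and surgery on the binding}
\label{sec:braids}

Let $T$ be the genus one surface with one boundary component, and let $x,y\subset T$ be curves which meet once. We identify $B_3$ with the mapping class group of $T$ by sending $\x$ and $\y$ to the right-handed Dehn twists around $x$ and $y$. The double cover of $S^3$ branched along the closure $\widehat\beta$ of $\beta\in B_3$ then has the open book decomposition $(T,\beta)$ \cite[Lemma 2.1]{bald}.

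In a suitable basis, $\x$, $\y^{-1}$ and $h$ act on $H_1(T;\zz)$ by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\begin{pmatrix}-1&0\\0&-1\end{pmatrix},$$
and $\det(\widehat\beta)=|2-\tr(\beta)|$. An alternating word has trace at least 2, and it has trace 3 only if it is $\x\y^{-1}$ or $\y^{-1}\x$. In particular, the closure of $hR$ has determinant at least 4 for every alternating word $R$.

Given a normal form $h^kw$, we permute $w$ cyclically and write
$$w=\x\y^{-a_1}\cdots\x\y^{-a_n},\qquad A=\sum_{i=1}^na_i,$$
where the $a_i\geq0$ and $A\geq1$. If the closure is a knot then its determinant is odd, and its branched double cover has a unique self-conjugate $\Sc$ structure $\so$. The signature formula below is due to Erle \cite{erle}. The other statements are taken from Proposition 3.3, Theorem 4.1 and Section 6 of \cite{bald}.

\begin{theorem}
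\label{thm:baldwin}
Suppose that the closure $K_k$ of the normal form $h^kw$ is a knot, and let $Y_k=\Sigma(K_k)$.
\begin{enumerate}
\item $Y_{k+2}$ is obtained from $Y_k$ by $-1$-surgery on the binding, which is null-homologous.
\item The signature of $K_k$ is $\sigma(K_k)=A-n-4k$, and
$$d(Y_k,\so)=-\frac{\sigma(K_k)}4-2\operatorname{sgn}(k)\left\lfloor\frac{|k|}2\right\rfloor.$$
\item $Y_{-1}$ and $Y_1$ are $L$-spaces. If we identify their $\Sc$ structures by the surgery in \textup{(1)} then
$$d(Y_1,\spc)-d(Y_{-1},\spc)=\begin{cases}2,&\text{if }\spc=\so,\\0,&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{theorem}

Our later arguments produce a crossing change which results in a knot of determinant one. The next lemma shows that this is enough. It is the analogue for $k=1$ of \cite[Proposition 2.2]{greene}.

\begin{lemma}
\label{lem:words}
Let $v$ be an alternating word which contains the letter $\y^{-1}$. The closure of $h\x^{-1}v$ has determinant one if and only if
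$$v=\y^{-1}R\,\y^{-j}R^*\y^{-1}$$
for some alternating word $R$ and some $j\in\{1,3\}$. In this case, the closure is the unknot.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:words}]
If $v$ begins or ends with $\x$ then $h\x^{-1}v$ is conjugate to $h$ times an alternating word, and the determinant is at least 4. If $v=\y^{-1}$ then the closure is a trefoil. We may therefore assume that $v=\y^{-1}v'\y^{-1}$. Let $\Delta=\x\y\x$. The braid relation gives
$$\y^{-1}h\x^{-1}\y^{-1}=\Delta\qquad\text{and}\qquad\y^{-1}\Delta\x=\x\Delta\y^{-1}=\Delta.$$
By the first identity, our braid is conjugate to $\Delta v'$. By the second, $R^*\Delta R=\Delta$ for every alternating word $R$. So, whenever $v'=Rv''R^*$, our braid is conjugate to $\Delta v''$.

Choose $R$ as long as possible. Then $v''$ is empty, or is a single letter, or has length at least two and begins and ends with the same letter. If $v''$ is empty or equal to $\x$ then the determinant is 2 or 3. If $v''=\y^{-1}$ then $\Delta v''=\y\x$, whose closure is the unknot. If $v''=\x v'''\x$ then $\Delta v''$ is conjugate to $\x\Delta\x v'''=h\y^{-1}v'''$, and the determinant is at least 4. Lastly, if $v''=\y^{-1}v'''\y^{-1}$ then $\Delta v''$ is conjugate to the alternating word $\x v'''$. This has determinant one exactly when $v'''=\y^{-1}$, in which case $v''=\y^{-3}$ and the closure is the unknot.
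\end{proof}

\section{Definite fillings of $\Sigma(K)$}
\label{sec:fill}

By a \emph{trace}, we mean a 4-manifold obtained by attaching 2-handles to $B^4$. Suppose that $X$ is a negative-definite trace with boundary $Y$. Every $\spc\in\Sc(Y)$ extends over $X$, and we define
$$\delta_X(\spc)=d(Y,\spc)-\max_{\spt|_Y=\spc}\frac{c_1(\spt)^2+b_2(X)}4.$$
Ozsv\'ath and Szab\'o prove that $\delta_X(\spc)\geq0$ \cite[Theorem 9.6]{osabs}. We say that $X$ is \emph{sharp} if $\delta_X$ vanishes identically. The sum over $\spc$ of the maxima above depends only on the intersection form of $X$. Hence, if two negative-definite traces have the same boundary and isomorphic intersection forms, and one of them is sharp, then so is the other.

\subsection{A surgery description}

Let $e$ denote the 3-strand tangle in which the first strand is vertical and the other two are replaced by a cap and a cup. The surgery description below is essentially the chain link diagram used in \cite{bald2,simone}. We derive it in a form which allows crossings of either sign.

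\begin{lemma}
\label{lem:link}
Let $\beta=h^t\x^{s_1}\y^{-a_1}\cdots\x^{s_n}\y^{-a_n}$, where $t\in\{0,-1\}$, the $s_i=\pm1$, and the $a_i\in\zz$. Then $\Sigma(\widehat\beta)$ is obtained by integer surgery on a link $J_1\cup\dots\cup J_n\subset S^3$ whose linking form is $-Q$, where
\begin{equation}
\label{eqn:Q}
Q(z)=\sum_{i=1}^na_iz_i^2+\sum_{i=1}^ns_i(z_i-z_{i-1})^2,\qquad z_0=(-1)^tz_n.
\end{equation}
In particular, $\det(\widehat\beta)=|\det Q|$. The unframed link does not depend on the $a_i$, and deleting $J_i$ corresponds to replacing $\y^{-a_i}$ by $e$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:link}]
In the open book $(T,h^t\x^{s_1}\cdots\x^{s_n})$, place a copy $y_i$ of $y$ on a page just after the $i$th twist around $x$. Let $E$ be the exterior of these curves, and let $\mu_i$ and $\lambda_i$ be the meridian and the page framing of $y_i$. Filling along $\mu_i+a_i\lambda_i$ inserts $\y^{-a_i}$ in the braid. Filling along $\lambda_i$, the one slope at distance one from all of these, inserts $e$ \cite{mont}.

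As unoriented tangles, $e\x^{\pm1}e$ and $h^te$ are isotopic to $e$. Thus, filling along every $\lambda_i$ gives the branched double cover of the closure of $\x^{\pm1}e$, which is the unknot. So $E$ is the exterior of a link $J_1\cup\dots\cup J_n$ in $S^3$ with meridians $\lambda_i$, and $\Sigma(\widehat\beta)$ is the surgery on this link with framing curves $-(\mu_i+a_i\lambda_i)$. (The sign makes each pair of meridian and framing curve positively oriented.)

It remains to express the framing curves in terms of the $\lambda_i$ in $H_1(E;\zz)$. Let $x_i$ be the class of $x$ on the pages between $y_{i-1}$ and $y_i$. Orient $x$ and $y$ so that passing a right-handed twist around $x$ changes the class of $y$ by $x$. Passing a right-handed twist around $y$ then changes the class of $x$ by $-y$. We find that
$$\lambda_i-\lambda_{i-1}=s_ix_i\qquad\text{and}\qquad x_{i+1}-x_i=-\mu_i.$$
The second relation holds up to sign because $x$ crosses $y$ once, and the sign is fixed by the requirement that setting $\mu_i=-a_i\lambda_i$ should give the action of $\y^{-a_i}$. Shifting an index by $n$ multiplies these classes by $(-1)^t$. Therefore,
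$$\mu_i+a_i\lambda_i=a_i\lambda_i+s_i(\lambda_i-\lambda_{i-1})+s_{i+1}(\lambda_i-\lambda_{i+1}),$$
and the coefficients on the right form the $i$th row of the matrix of $Q$.
\end{proof}

From now on, $X(a)$ denotes the trace given by Lemma \ref{lem:link} when $t=-1$ and every $s_i=1$, where $a=(a_1,\dots,a_n)$. We let $Q_a$ denote the corresponding form \eqref{eqn:Q}. If the $a_i\geq0$ then
\begin{equation}
\label{eqn:min}
Q_a(z)\geq2\quad\text{for all non-zero }z\in\zz^n,
\end{equation}
since the integers $z_i-z_{i-1}$ have even sum and cannot all vanish when $z_0=-z_n$. In particular, $X(a)$ is negative-definite.

\subsection{Sharpness}

\begin{theorem}
\label{thm:sharp}
If the closure of the normal form $h^{-1}w$ is a knot then $X(a)$ is sharp.
\end{theorem}

The proof is an induction of the kind introduced by Ozsv\'ath and Szab\'o in \cite{osplumb,osunk}. We use $\zz/2\zz$ coefficients, and we refer to \cite{osabs,os4} for the exact triangle and the formal properties of cobordism maps.

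\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For a negative-definite trace $X$ and $\spt\in\Sc(X)$, let $\theta(X,\spt)\in\hf(\partial X)$ be the image of the generator of $\hf(S^3)$ under the cobordism map. It lies in degree $(c_1(\spt)^2+b_2(X))/4$. Let $I(X)$ be the span of these classes, and call $X$ \emph{full} if $I(X)=\hf(\partial X)$. The corresponding maps on $HF^\infty$ are isomorphisms. So, when $\partial X$ is an $L$-space, $X$ is full if and only if it is sharp. By Theorem \ref{thm:baldwin}, it suffices to show that $X(a)$ is full. We proceed in three steps.\\

\noindent\textbf{I.} Let $X_f$ be a negative-definite trace in which one handle has framing $f$. Let $X_{f-1}$ be the result of lowering this framing by one, and $X_\infty$ the result of deleting the handle. We claim that if $X_f$ and $X_\infty$ are full then so is $X_{f-1}$. Consider the exact sequence
$$\hf(\partial X_\infty)\xrightarrow{\ F\ }\hf(\partial X_{f-1})\xrightarrow{\ G\ }\hf(\partial X_f).$$
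Since $X_\infty$ is full, the composition law shows that $\ker G=\operatorname{im}F$ is contained in $I(X_{f-1})$.

The map $G$ is induced by a handle attached along a $-1$-framed meridian, whose union with $X_{f-1}$ is $X_f\#\overline{\mathbb{CP}}{}^2$. Label a $\Sc$ structure on either trace by $(\mathbf l,l)$, where $l$ is the value of $c_1$ on the distinguished handle and $\mathbf l$ records its values on the others. By the blow-up formula,
$$G\big(\theta(X_{f-1},(\mathbf l,l))\big)=\theta(X_f,(\mathbf l,l-1))+\theta(X_f,(\mathbf l,l+1)).$$
For fixed $\mathbf l$, the class $\theta(X_f,(\mathbf l,l))$ vanishes for large $l$, for degree reasons. Descending induction on $l$ now shows that $G(I(X_{f-1}))$ contains $I(X_f)=\hf(\partial X_f)$. The claim follows.\\

\noindent\textbf{II.} Let us allow the value $a_i=\infty$, to indicate that $J_i$ is deleted. Suppose that some $a_i=\infty$, and call a maximal string of cyclically consecutive finite entries a \emph{run}. We claim that $X(a)$ is full provided that each run either has only non-negative entries or is of the form $(-1,0,\dots,0)$. All such traces are negative-definite, since a run $(-1,0,\dots,0)$ of length $l$ contributes the standard form $(z_1-z_2)^2+\dots+(z_{l-1}-z_l)^2+z_l^2$, and raising an entry increases the form.

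Suppose first that every run is of the form $(-1,0,\dots,0)$. A run of length $l$ contributes the tangle $e\x\y\x^le$ to the branch set. Since $e\x\y\x=e\y\x\y$ is isotopic to $e\x\y$, this tangle is isotopic to $e\x\y e$, and hence to $e\x e$. So the branch set is the unknot, as in Lemma \ref{lem:link}. Thus $X(a)$ has boundary $S^3$ and the standard intersection form, and it is full.

In general, we induct on the sum of $a_i+2$ over the finite entries. If some run has only non-negative entries, choose a positive entry in it or, if there is none, choose its first entry. Lowering this entry by one, or replacing it by $\infty$, preserves our hypothesis and decreases the sum. So $X(a)$ is full by Step I.\\

\noindent\textbf{III.} Now suppose that all the $a_i$ are finite and non-negative. By Steps I and II and induction on $\sum a_i$, we need only show that $X(0,\dots,0)$ is full. Its boundary is the branched double cover of the closure of $h^{-1}\x^n$, which is an $L$-space \cite[Theorem 4.1]{bald}. Its form $Q_0$ is that of the lattice $D_n=\{z\in\zz^n:\sum z_i\text{ even}\}$, by way of the coordinates $z_i-z_{i-1}$.

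If $n=1$ then the branch set is the mirror of $T(2,4)$, so the boundary also bounds the disk bundle over $S^2$ with Euler number $-4$. If $n\geq2$ then, by the proof of \cite[Lemma 4.5]{bald}, the boundary is also the branched double cover of the closure of
$$h\y^{n-4}=\x\y^2\x\y^{n-2}.$$
This closure bounds the plumbing of positive Hopf bands along the Dynkin diagram $D_n$, where $D_2=A_1\sqcup A_1$ and $D_3=A_3$. Its branched double cover therefore bounds the plumbing of $-2$-spheres along that diagram. These plumbings have at most one bad vertex, so they are sharp \cite{osplumb}. In each case, we have found a sharp trace with the same boundary and intersection form as $X(0,\dots,0)$. Hence $X(0,\dots,0)$ is sharp, and thus full.
\end{proof}

Surgery on the binding now provides the fillings we need.

\begin{corollary}
\label{cor:fill}
In the notation of Theorem \ref{thm:baldwin}, the following hold.
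\begin{enumerate}
\item $Y_k$ bounds a negative-definite trace for every $k\geq-1$.
\item $Y_{-1}$ bounds a sharp trace with intersection form $-Q_a$.
\item $Y_1$ bounds a trace $X$ with intersection form $-(Q_a\oplus\langle1\rangle)$, for which $\delta_X(\so)=2$ and $\delta_X(\spc)=0$ for all $\spc\neq\so$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:fill}]
Lemma \ref{lem:link} gives negative-definite traces bounded by $Y_{-1}$ and, since $A\geq1$, by $Y_0$. Attaching a $-1$-framed handle along the binding changes $Y_k$ to $Y_{k+2}$. Because the binding is null-homologous, it adds an orthogonal summand $\langle-1\rangle$ to the intersection form. This proves (1), and (2) is Theorem \ref{thm:sharp}. The new summand does not change the maxima in the definition of $\delta_X$, so (3) follows from (2) and Theorem \ref{thm:baldwin}.(3).
\end{proof}

\section{Half-integer surgeries}
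\label{sec:half}

Throughout this section, $Y=S^3_{D/2}(\kappa)$ for a knot $\kappa\subset S^3$ and an odd integer $D>0$. Parts (2) and (3) of the proposition below adapt Greene's argument \cite{greene}, in which the filling is sharp. Part (4) is what we gain when sharpness fails at $\so$.

\begin{proposition}
\label{prop:half}
\begin{enumerate}
\item We have $d(Y,\so)\leq0$.
\end{enumerate}
Suppose, in addition, that $Y$ bounds a negative-definite trace $X$ with intersection form $-Q$ of rank $b$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $D\equiv1\pmod4$ then $d(Y,\so)=0$. Otherwise, $d(Y,\so)=-1/2$.
\item If $D>1$ and $\delta_X(\spc)=0$ for all $\spc\neq\so$, then there are a basis $f_1,\dots,f_b$ of $\operatorname{Hom}(H_2(X;\zz),\zz)$ and integers $0\leq m_1\leq\dots\leq m_b$ with $D=1+2\sum m_i^2$ such that
$$Q=f_1^2+\dots+f_b^2+2c^2,\qquad\text{where }c=m_1f_1+\dots+m_bf_b.$$
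\item If, moreover, $\delta_X(\so)>0$ then $m_b=2+m_1+\dots+m_{b-1}$.
\end{enumerate}
\end{proposition}

We first fix a labelling of $\Sc(Y)$. The manifold $-Y$ bounds the trace $W$ on the mirror of $\kappa$, with framing $-(D+1)/2$, and a meridian of it, with framing $-2$. We reverse the signs of intersection forms in what follows, so that all are positive-definite. Then $H_2(W;\zz)$ has a basis $p,q$ with
$$p\cdot p=2,\qquad p\cdot q=-1,\qquad q\cdot q=(D+1)/2.$$
The class $2q+p$ is orthogonal to $p$ and has square $2D$. For a characteristic covector $\chi$, let $j(\chi)=\chi(2q+p)/2$. Then
$$|\chi|^2=\frac{\chi(p)^2}2+\frac{2j(\chi)^2}D.$$
Here $\chi(p)$ is even, and it is divisible by 4 exactly when $j(\chi)\equiv(D+1)/2\pmod2$. Adding $2p$ or $2q$ to $\chi$ changes the pair $(\chi(p),j(\chi))$ by $(4,0)$ or $(-2,D)$. Hence $j(\chi)$ modulo $D$ identifies $\Sc(Y)$ with the set of integers $j$ with $|j|<D/2$, and $\so$ corresponds to $j=0$. The least value of $|\chi|^2$ in the class $j$ is
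$$\nu(j)=\frac{2j^2}D+\begin{cases}0,&\text{if }j\equiv(D+1)/2\pmod2,\\2,&\text{otherwise,}\end{cases}$$
since any other representative of $j$ modulo $D$ increases the first term by at least 2.

Ni and Wu \cite[Proposition 1.6]{niwu} associate to $\kappa$ a non-increasing sequence of non-negative integers $V_0,V_1,\dots$ for which
$$d(Y,i)=d(S^3_{D/2}(U),i)-2\max\{V_{\lfloor i/2\rfloor},V_{\lceil(D-i)/2\rceil}\},\qquad0\leq i<D,$$
where $U$ is the unknot. In their labelling, $\so$ is $(D+1)/2$ modulo $D$, and the Poincar\'e dual of the meridian of $\kappa$ acts by a shift of $\pm2$. It also shifts $j$ by $\pm2$, so $j\equiv\pm(i-(D+1)/2)\pmod D$. When $\kappa=U$ the trace $W$ is a sharp linear plumbing. The formula therefore reads
\begin{equation}
\label{eqn:niwu}
4d(Y,j)=\nu(j)-2-8V(j),\qquad V(j)=V_{\lfloor(D+1-2|j|)/4\rfloor}.
\end{equation}
We will use only that $V(j)$ is non-negative and is a non-decreasing function of $|j|$.

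\begin{proof}[Proof of Proposition \ref{prop:half}]
Part (1) follows from \eqref{eqn:niwu}, since $\nu(0)\leq2$.

By Donaldson's theorem \cite{don}, the intersection lattice of the closed definite manifold $Z=X\cup_YW$ is the standard lattice $\zz^{b+2}$. The quotient $H_2(Z)/H_2(X)$ embeds in $H^2(W)$, which is torsion-free, so $H_2(X)$ is the full orthogonal complement of $p$ and $q$. A $\Sc$ structure on $Z$ is a pair of $\Sc$ structures on $X$ and $W$ which agree on $Y$. Thus, the least square of a characteristic vector of $\zz^{b+2}$ in the class $j$ is
$$\big(b-4d(Y,j)+4\delta_X(j)\big)+\nu(j)=b+2+8V(j)+4\delta_X(j).$$
In other words,
\begin{equation}
\label{eqn:unit}
\text{the class $j$ meets }\{\pm1\}^{b+2}\quad\Longleftrightarrow\quad V(j)=\delta_X(j)=0.
\end{equation}
Some class does meet $\{\pm1\}^{b+2}$. Hence $V(0)=0$, and (2) follows from \eqref{eqn:niwu}.

After permuting the coordinates of $\zz^{b+2}$ and changing their signs, we may assume that
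$$p=(0,\dots,0,1,-1)\qquad\text{and}\qquad2q+p=(2m_1,\dots,2m_b,\ell,\ell),$$
where $0\leq m_1\leq\dots\leq m_b$ and $\ell>0$ is odd. Then $D=\ell^2+2\sum m_i^2$, and
$$H_2(X)=\Big\{(f_1,\dots,f_b,g,g)\in\zz^{b+2}:\ \sum m_if_i+\ell g=0\Big\}.$$
To prove (3), it is enough to show that $\ell=1$. Let $M=\sum m_i$, and let $S$ be the set of all sums $\pm m_1\pm\dots\pm m_b$. The values of $j(\chi)$ for $\chi\in\{\pm1\}^{b+2}$ form the set
$$\mathcal J=S+\{-\ell,0,\ell\}.$$
The elements of $\mathcal J$ with the parity of $M$ are exactly those of $S$.

Suppose that $\ell=1$ and every $m_i\leq1$. Then (3) holds. Furthermore, $0\in\mathcal J$, so $\delta_X(\so)=0$ and there is nothing to prove in (4).

In every other case, the largest element $M+\ell$ of $\mathcal J$ satisfies $2\leq M+\ell<D/2$. So the elements of $\mathcal J$ are themselves labels of $\Sc$ structures. By \eqref{eqn:unit}, $V(M+\ell)=0$, and hence $V(j)=0$ whenever $|j|\leq M+\ell$. Applying \eqref{eqn:unit} again, we see that $\mathcal J$ contains every non-zero $j$ in this range. In particular, it contains $M+\ell-1$. This number has the parity of $M$, so it lies in $S$ and is at most $M$. Therefore $\ell=1$, which proves (3).

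Finally, suppose that $\delta_X(\so)>0$. Then $0\notin\mathcal J$, so $S$ contains none of $-1,0,1$. On the other hand, $S$ contains every non-zero integer in $[-M,M]$ with the parity of $M$. It follows that $M$ is even, and that the sums of subsets of $m_1,\dots,m_b$ take every integer value in $[0,M]$ except $M/2$.

If $m_i\leq1+m_1+\dots+m_{i-1}$ for every $i$ then all values in $[0,M]$ would occur, by induction on $b$. So there is an $i$ with $m_i\geq s+2$, where $s=m_1+\dots+m_{i-1}$. Then $s+1$ is not a subset sum, and hence $s+1=M/2$. The entries $m_i,\dots,m_b$ are each at least $s+2$, and their sum is $M-s=s+2$. Thus $i=b$ and $m_b=s+2$.
\end{proof}

\section{Locating the crossing}
\label{sec:lattice}

By \eqref{eqn:Q}, a crossing change in $w$ subtracts twice the square of $z_i$ or of $z_i-z_{i-1}$ from $Q_a$. In this section, we show that the linear form $c$ of Proposition \ref{prop:half} is one of these, up to sign.

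\begin{proposition}
\label{prop:lattice}
Suppose that the $a_i\geq0$, that $A=\sum a_i\geq1$, and that
$$Q_a=f_1^2+\dots+f_n^2+2c^2,$$
where $f_1,\dots,f_n$ is a basis of $\operatorname{Hom}(\zz^n,\zz)$ and $c=\sum m_if_i\neq0$.
\begin{enumerate}
\item We have $A\neq n-4$.
\item If $A=n-2$ then $c=\pm z_i$ for some $i$ with $a_i\geq1$.
\item If $A=n+4$, the $m_i$ are positive, and $m_n=2+m_1+\dots+m_{n-1}$, then $c=\pm(z_i-z_{i-1})$ for some $i$.
\end{enumerate}
\end{proposition}

We control the $f_i$ by evaluating them on short characteristic vectors, as Lisca does in his work on 3-braids \cite{lisca}. The point here is that $Q_a$ has enough such vectors to span the lattice rationally.

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Let $v_1,\dots,v_n$ be the standard basis of $\zz^n$. Extend the indices to all integers by the rules $v_{i+n}=-v_i$ and $z_{i+n}=-z_i$, and define
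$$\omega_i=v_i+v_{i+1}+\dots+v_{i+n-1}.$$
Then $\omega_{i+n}=-\omega_i$ and $\omega_i-\omega_{i+1}=2v_i$. So $\omega_1,\dots,\omega_n$ is a basis over $\mathbb Q$. The form $z_i-z_{i-1}$ takes the value 2 on $\omega_i$ and vanishes on the other vectors of this basis. It follows that $Q_a(\omega_i)=A+4$. It follows as well that the pairing of $\omega_i$ with any vector $z$ is congruent modulo 2 to $\sum a_lz_l$, and hence to $Q_a(z)$.

Apply this last fact to the basis dual to the $f_l$, each of whose vectors has odd square. We find that $f_l(\omega_i)$ is odd for all $l$ and $i$. Therefore, in the equation
\begin{equation}
\label{eqn:window}
A+4=\sum_{l=1}^nf_l(\omega_i)^2+2c(\omega_i)^2,
\end{equation}
the first term on the right is at least $n$ and is congruent to $n$ modulo 8. We treat the three statements in turn.\\

\noindent\textbf{I.} If $A=n-4$ then \eqref{eqn:window} gives $c(\omega_i)=0$ for all $i$. So $c=0$, a contradiction.\\

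\noindent\textbf{II.} Suppose that $A=n-2$, so that $n\geq3$. By \eqref{eqn:window}, each of the forms $f_1,\dots,f_n,c$ takes only the values $\pm1$ on the $\omega_i$. For such a form $f$, the number
$$E(f)=\sum_{i=1}^nf(v_i)^2$$
counts the sign changes in the sequence $f(\omega_1),\dots,f(\omega_{n+1})$. Since $\omega_{n+1}=-\omega_1$, it is odd. Note that $E(f)=1$ exactly when $f=\pm z_i$ for some $i$. Summing the values $Q_a(v_i)=a_i+2$, we obtain
$$\sum_{l=1}^nE(f_l)+2E(c)=2n+A=3n-2.$$

Assume that $E(c)\geq3$. Then $\sum E(f_l)\leq3n-8$, so at least four of the $f_l$ are coordinate functions, up to sign. Subtracting the squares of four of these from $Q_a$ leaves a form $Q_{a'}$, for some $a'\in\zz^n$. This form is a combination of the squares of $n-3$ linear forms, so its radical has dimension at least 3. But a vector in the radical of $Q_{a'}$ satisfies the recurrence
$$z_{i+1}=(a'_i+2)z_i-z_{i-1},$$
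and so is determined by $z_0$ and $z_1$. This is a contradiction.

Hence $E(c)=1$, and $c=\pm z_i$ for some $i$. Moreover, $a_i=Q_a(v_i)-2=\sum_lf_l(v_i)^2\geq1$.\\

\noindent\textbf{III.} Suppose that $A=n+4$. By \eqref{eqn:window}, for each $i$ either $c(\omega_i)=0$, or $c(\omega_i)=\pm2$ and every $f_l(\omega_i)=\pm1$. Under our hypothesis on the $m_l$, the only solution of $\sum m_l\epsilon_l=2$ with all $\epsilon_l=\pm1$ is $(-1,\dots,-1,1)$. Indeed, the sum is at most $-2$ when $\epsilon_n=-1$, and when $\epsilon_n=1$ it is at least 2, with equality only for the stated solution. So the second alternative determines $\omega_i$ up to sign, and it holds for at most one $i\in\{1,\dots,n\}$. Since $c\neq0$, it holds for exactly one. For this $i$, the forms $c$ and $\pm(z_i-z_{i-1})$ agree on $\omega_1,\dots,\omega_n$, and hence they are equal.
\end{proof}

\section{3-braid knots with unknotting number one}
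\label{sec:proofs}

We first combine the previous three sections in the case $k=\pm1$.

\begin{proposition}
\label{prop:crossing}
Suppose that the knot $K$ is the closure of a normal form $h^kw$ with $k=\pm1$, and that $\Sigma(K)$ is obtained by half-integer surgery on a knot in $S^3$. Then some letter of $w$ can be changed to its inverse so that the resulting knot has determinant one. This letter can be taken to be $\x$ if $k=1$, and $\y^{-1}$ if $k=-1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:crossing}]
The statement is unchanged by taking mirrors, so we may assume that $\Sigma(K)=S^3_{D/2}(\kappa)$ with $D>0$. Note that $D=\det(K)>1$. By Corollary \ref{cor:fill}.(1) and Proposition \ref{prop:half}.(2), the correction term $d(\Sigma(K),\so)$ is $0$ or $-1/2$. Theorem \ref{thm:baldwin}.(2) then shows that $\sigma(K)=0$ if $D\equiv1\pmod4$, and that $\sigma(K)=2$ otherwise. There are two cases.\\

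\noindent\textbf{I.} Let $k=-1$. Then $A=n-4+\sigma(K)$ is $n-4$ or $n-2$. By Corollary \ref{cor:fill}.(2) and Proposition \ref{prop:half}.(3), we can write $Q_a=\sum f_l^2+2c^2$, and $c\neq0$ because $D>1$. Proposition \ref{prop:lattice} implies that $c=\pm z_i$ for some $i$ with $a_i\geq1$. Change one letter of the block $\y^{-a_i}$ to $\y$. This replaces $a_i$ by $a_i-2$, and so it replaces $Q_a$ by $Q_a-2c^2=\sum f_l^2$. The latter form is unimodular. By Lemma \ref{lem:link}, the new knot has determinant one.\\

\noindent\textbf{II.} Let $k=1$. We apply Proposition \ref{prop:half}.(3) and (4) to the trace in Corollary \ref{cor:fill}.(3). The vectors of square one in the resulting description of $Q_a\oplus\langle1\rangle$ are, up to sign, the dual basis vectors for which $m_l=0$. By \eqref{eqn:min}, there is exactly one of these, and it generates the summand $\langle1\rangle$. Passing to its orthogonal complement and renumbering, we get
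$$Q_a=f_1^2+\dots+f_n^2+2c^2,\qquad c=\sum m_lf_l,$$
where the $m_l$ are positive and $m_n=2+m_1+\dots+m_{n-1}$.

In particular, $\sum m_l$ is even, so $D=1+2\sum m_l^2\equiv1\pmod4$. Hence $\sigma(K)=0$ and $A=n+4$. By Proposition \ref{prop:lattice}.(3), $c=\pm(z_i-z_{i-1})$ for some $i$. Let $w'$ be the result of changing the $i$th letter $\x$ of $w$ to $\x^{-1}$. The form which Lemma \ref{lem:link} associates to $h^{-1}w'$ is $Q_a-2c^2=\sum f_l^2$. So the closure of $h^{-1}w'$ has determinant one. Since $h^2$ acts trivially on $H_1(T;\zz)$, so does the closure of $hw'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $|k|\geq2$ and $u(K)=1$. Then $|\sigma(K)|\leq2$ and, after taking a mirror if necessary, $\Sigma(K)=S^3_{D/2}(\kappa)$ with $D>0$. If $k\leq-2$ then Theorem \ref{thm:baldwin}.(2) gives $d(\Sigma(K),\so)\geq3/2$, contrary to Proposition \ref{prop:half}.(1). If $k\geq2$ then it gives $d(\Sigma(K),\so)\leq-3/2$. But $\Sigma(K)$ bounds a negative-definite trace by Corollary \ref{cor:fill}.(1), so this contradicts Proposition \ref{prop:half}.(2). We have proved (1).

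Now let $k=1$. If $u(K)=1$ then $\Sigma(K)$ is a half-integer surgery. By Proposition \ref{prop:crossing}, we can permute $w$ cyclically so that $w=\x v$ and the closure of $h\x^{-1}v$ has determinant one. Lemma \ref{lem:words} shows that $w$ has the stated form. Conversely, if $w$ has this form then the same lemma shows that changing the initial letter unknots $K$, and $K$ is nontrivial because $\det(K)\geq4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diagram}]
Suppose that $u(K)=1$. If $K$ is the closure of a power of $\x\y$ then it is a torus knot $T(3,q)$. These have $|\sigma|\geq6$ when $|q|\geq4$, so $K$ is a trefoil, the closure of $(\x^3\y)^{\pm1}$, and the claim is clear. Otherwise, $K$ is the closure of a normal form $h^kw$, and $|k|\leq1$ by Theorem \ref{thm:main}.(1). For $k=0$ the claim is \cite[Theorem 1.3]{greene}. For $k=\pm1$ it follows from Theorem \ref{thm:main}.(2), applied to $K$ or to its mirror. The converse is immediate.
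\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
By \cite[Theorem 8.7]{bald}, $K$ is a trefoil or the closure of a normal form with $|k|\leq1$. If $K$ is alternating then the statement is McCoy's theorem \cite{mccoy}. In the remaining case $k=\pm1$, and we may take $k=1$. If $\Sigma(K)$ is a half-integer surgery then $u(K)=1$, by Proposition \ref{prop:crossing} and Lemma \ref{lem:words}. The converse is the theorem of Montesinos \cite{mont}.
\end{proof}

The two families in Theorem \ref{thm:main}.(2) are distinguished by their signatures, which are $-2$ for $j=1$ and $0$ for $j=3$. When $R$ is empty, we obtain the closures of $h\x\y^{-3}$ and $h\x\y^{-5}$. Up to mirror image, these are the knots $5_2$ and $8_{20}$. In contrast, no normal form with $k=1$ and signature $2$ has unknotting number one, although the signature alone would allow it.

Our last example shows why Donaldson's theorem is not sufficient on its own. The closure $K$ of $h\x^3\y^{-7}$ has signature $0$ and determinant $25$. Here $a=(0,0,7)$, and
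$$Q_a=z_1^2+z_2^2+(z_1-z_2+z_3)^2+2(2z_3)^2.$$
So $Q_a$ does have the form required by Proposition \ref{prop:half}.(3), with $(m_1,m_2,m_3)=(2,2,2)$. But the subset sums of this triple have three gaps rather than one, and $c=2z_3$ does not come from a crossing. Indeed, $\x^3\y^{-7}$ is not among the words of Theorem \ref{thm:main}.(2), and therefore $u(K)\geq2$.

\end{document}
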